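# Exhausting families of representations beyond amenability and separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor and Prudhon proved that the regular representations of a second countable amenable Hausdorff groupoid form an exhausting family. Austin and Zhang extended the resulting invertibility criterion to σ-compact amenable groupoids. We replace amenability by a continuity condition weaker than inner exactness, and show that this condition is necessary and sufficient once a parameter is allowed. Our invertibility criterion needs no countability assumption. We also determine all C\*-algebras for which strictly norming families are exhausting, and all bounded geometry spaces on which invertibility of all limit operators forces their inverses to be uniformly bounded. Finally, we construct a Lie groupoid whose regular representations are not exhausting.

## 1. Introduction

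Ideals are closed and two-sided, and $A^+$ denotes $A$ with a new unit adjoined. A family $\mathcal F$ of representations of a C\*-algebra $A$ is

- *exhausting* if every primitive ideal contains $\ker\phi$ for some $\phi\in\mathcal F$;
- *strictly norming* if every nonzero $a\in A$ satisfies $\|a\|=\|\phi(a)\|$ for some $\phi\in\mathcal F$;
- *invertibility sufficient* if $1+a$ is invertible in $A^+$ whenever $a\in A$ and all the $1+\phi(a)$ are invertible.

The first property implies the other two [NP], and those two are equivalent [Ro].

We recall the equivalence. If $1+a$ is not invertible, then one of $(1+a)^*(1+a)$ and $(1+a)(1+a)^*$ is not invertible. Write it as $1+c$. The negative part $c_-\in A$ has norm $1$, and $\|\phi(c_-)\|=1$ forces $1+\phi(a)$ to be non-invertible. Conversely, if $\|a\|=1>\|\phi(a)\|$ for all $\phi$, then $1-a^*a$ is not invertible although all its images are.

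Throughout, a *groupoid* $G$ is locally compact and Hausdorff, with unit space $X$ and a right Haar system $(\lambda_x)$ on the fibres $G_x=s^{-1}(x)$. The regular representation of $C_r^*(G)$ on $L^2(G_x)$ is
$$\pi_x(f)\zeta(\gamma)=\int f(\gamma\eta^{-1})\zeta(\eta)\,d\lambda_x(\eta).$$
The groupoid is *inner exact* [AD] if
$$0\to C_r^*(G_U)\to C_r^*(G)\to C_r^*(G_{X\setminus U})\to0$$
is exact for every open invariant $U\subset X$.

### Previously known results

The strongest earlier results known to me are the following.

- Extending Exel's theorem for étale groupoids [Ex], Nistor and Prudhon [NP] proved that $\{\pi_x\}$ is exhausting if $G$ is second countable and amenable. More generally, it suffices that the isotropy groups be amenable and that every primitive ideal be induced from one of them.
- Austin and Zhang [AZ] proved that $\{\pi_x\}$ is invertibility sufficient if $G$ is σ-compact and amenable.
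- Carvalho, Nistor and Qiao [CNQ] proved exhaustion for certain classes of Lie groupoids, including stratified submersion groupoids with amenable isotropy. They record as open the question whether it holds for all Lie groupoids.
- Lindner and Seidel [LS] proved that if all limit operators of a band-dominated operator on $\mathbb Z^n$ are invertible, then their inverses are uniformly bounded. Špakula and Willett [SW] extended this to spaces with property A.
- Strictly norming families are exhausting if $\operatorname{Prim}A$ is first countable, in particular if $A$ is separable [NP]. Nistor and Prudhon proved the converse when $\operatorname{Prim}A$ is $T_1$, and expected that hypothesis to be unnecessary.

### New results

For a closed invariant $F\subset X$ put $\|a\|_F=\sup_{x\in F}\|\pi_x(a)\|$, with $\|a\|_\emptyset=0$. The following condition is modelled on Kirchberg's Dini functions [Ki].

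> **(D)** For every $a$ and every downward directed family $(F_i)$ of closed invariant sets, $\ \|a\|_{\bigcap F_i}=\inf_i\|a\|_{F_i}$.

**Theorem 1.** Let $G$ be any groupoid.

1. If $G$ is inner exact, in particular if it is amenable, then it satisfies (D).
2. If $G$ satisfies (D), then $\{\pi_x\}_{x\in F}$ is strictly norming for $C_r^*(G_F)$, for every closed invariant $F\subset X$. If $X$ is second countable, this family is exhausting.
3. Let $X$ be second countable. Then (D) holds if and only if, for every restriction of $G\times[0,1]$ to a closed invariant subset of $X\times[0,1]$, the regular representations are exhausting. The same holds with "strictly norming" in place of "exhausting".
4. $G$ is inner exact if and only if, for all open invariant $U$ and all $a\in C_r^*(G)$,
$$1+a\text{ is invertible modulo }C_r^*(G_U)\iff 1+\pi_x(a)\text{ is invertible for all }x\notin U.$$
5. If $X$ is second countable and every orbit closure is minimal, then $\{\pi_x\}_{x\in X}$ is exhausting if and only if $G$ is inner exact.

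Parts 1 and 2 contain the theorems of [Ex], [NP] and [AZ] on amenable groupoids. They also apply to every action of an exact locally compact group on a locally compact space, whatever its stabilizers. Free groups and connected groups are exact [KW].

Condition (D) is strictly weaker than inner exactness (Example 9). The countability hypothesis in the last sentence of part 2 cannot be dropped, even for actions of $\mathbb Z$ (Example 6).

**Theorem 2.** Let $A$ be any C\*-algebra.

1. A family $\mathcal F$ is strictly norming if and only if the set $\{P:\ P\supset\ker\phi\text{ for some }\phi\in\mathcal F\}$ meets every nonempty $G_\delta$ subset of $\operatorname{Prim}A$.
2. Every strictly norming family is exhausting if and only if every primitive ideal contains a primitive ideal that has a countable neighbourhood base in $\operatorname{Prim}A$.

In particular, the $T_1$ hypothesis in the converse of [NP] cannot be removed.

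Next let $Y$ be an infinite metric space of *bounded geometry*, meaning that balls of each given radius have uniformly bounded cardinality. We take the metric to be integer valued; rounding it up does not change the band operators. Write $C_u^*(Y)$ for the algebra of band-dominated operators on $\ell^2(Y)$, and $T_\omega$ for the limit operators of $T$ (see Section 5).

Call a nonempty finite metric space *recurrent* if it embeds isometrically in the complement of every finite subset of $Y$. Let $Y_\infty$ be a coarse disjoint union of the recurrent spaces, one of each isometry type. Thus each piece keeps its metric, and the distances between pieces tend to infinity.

**Theorem 3.** The following are equivalent.

- (a) $Y_\infty$ has property A.
- (b) For every $T\in C_u^*(Y)$, the supremum $\sup_\omega\|T_\omega\|$ is attained.
- (c) If $T\in C_u^*(Y)$ and all $T_\omega$ are invertible, then $\sup_\omega\|T_\omega^{-1}\|<\infty$.
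- (d) Statement (c) holds for band operators.

On $\ell^2$, this extends the uniform boundedness theorem of [LS, SW] to some spaces without property A, such as expanders of large girth, and supplies its converse. It also yields a characterization of exact groups (Corollary 8).

**Theorem 4.** There is a Hausdorff, second countable Lie groupoid $G$, with connected source fibres and a closed 3-manifold of units, and there is $f\in C_c^\infty(G)$, such that $\|\pi_x(f)\|<\|f\|_r$ for every unit $x$.

So the question in [CNQ] has a negative answer.

## 2. A maximum principle

In this section, $X$ is a topological space whose closed subsets are all Baire spaces. It carries an equivalence relation for which the saturation of every open set is open. We call saturated sets *invariant*. Interiors of invariant sets are then invariant, and hence so are closures.

Let $(\pi_x)_{x\in X}$ be representations of a C\*-algebra $A$. Assume that each function $N_a(x)=\|\pi_x(a)\|$ is lower semicontinuous and constant on equivalence classes. For closed invariant $F$, put $I_F=\bigcap_{x\in F}\ker\pi_x$. Then
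$$\|a\|_F:=\sup_F N_a=\|a+I_F\|.$$
The distance to a directed union of ideals is the infimum of the distances to its members. Hence (D) is equivalent to
$$I_{\bigcap F_i}=\overline{\textstyle\bigcup_i I_{F_i}}\quad\text{for all downward directed families }(F_i).\tag{2.1}$$
Both sides of the equation in (D) are 1-Lipschitz in $a$, so it suffices to check (D) on a dense subset of $A$.

**Proposition 5.** Assume (D), and let $F\ne\emptyset$ be closed and invariant.

- (a) For each $a\in A$, the set $\{x\in F:N_a(x)=\|a\|_F\}$ is a nonempty $G_\delta$ subset of $F$.
- (b) If $X$ is second countable, every primitive ideal $P\supset I_F$ contains $\ker\pi_x$ for some $x\in F$.

*Proof.* (a) Put $t=\|a\|_F$; we may assume $t>0$. The set in question is the intersection of the relatively open sets $F\cap\{N_a>t-1/n\}$, so it is a $G_\delta$.

By (D) and Zorn's lemma, there is a minimal closed invariant $E\subset F$ with $\|a\|_E=t$. It is nonempty. The set $V_n=E\cap\{N_a>t-1/n\}$ is invariant and open in $E$, and $\|a\|_{\overline{V_n}}=t$. By minimality, $V_n$ is dense in $E$. The Baire property gives a point $x\in\bigcap_nV_n$, and $N_a(x)=t$.

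(b) We adapt the classical quasi-orbit argument (cf. [Gr]). By (2.1) and Zorn's lemma, there is a minimal closed invariant $E\subset F$ with $I_E\subset P$. It is nonempty because $I_\emptyset=A$.

Let $V\subset E$ be nonempty, invariant and relatively open. Then $I_{\overline V}\cap I_{E\setminus V}=I_E\subset P$, while $I_{E\setminus V}\not\subset P$ by minimality. Since $P$ is prime, $I_{\overline V}\subset P$. Hence $\overline V=E$.

Apply this to the saturations of the nonempty members of a countable base of $E$. The Baire property gives a point $x$ whose class is dense in $E$. If $\pi_x(a)=0$, the closed set $\{N_a=0\}$ contains this class, so it contains $E$. Thus $\ker\pi_x=I_E\subset P$. ∎

## 3. Proof of Theorem 1

Let $A=C_r^*(G)$. We first check that Section 2 applies to the orbit relation. The maps $r$ and $s$ are open because $G$ has a Haar system. Right translation by $\gamma$ makes $\pi_{r(\gamma)}$ and $\pi_{s(\gamma)}$ unitarily equivalent. For $f\in C_c(G)$ and $c\ge0$,
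$$\{N_f>c\}=\bigcup_{\zeta\in C_c(G)}\{x:\ \|f*\zeta\|_{L^2(G_x)}>c\,\|\zeta\|_{L^2(G_x)}\},$$
and this set is open by continuity of the Haar system. By uniform approximation, every $N_a$ is lower semicontinuous.

We have $A/I_F=C_r^*(G_F)$. For open invariant $U$, let $J_U=C_r^*(G_U)$ be the closure of $C_c(G_U)$ in $A$. Always $J_{X\setminus F}\subset I_F$, and inner exactness means that equality holds for all $F$.

### Part 1

Let $(U_i)$ be an upward directed family of open invariant sets with union $U$. By compactness of supports, $C_c(G_U)=\bigcup_iC_c(G_{U_i})$. So $J_U=\overline{\bigcup_iJ_{U_i}}$. For an inner exact groupoid this is (2.1).

That amenability implies inner exactness is well known in the second countable case. We include a proof without countability assumptions. We use amenability in its standard form [AR, §2.2]: there is a net of functions $h=\xi*\xi^*$, with $\xi\in C_c(G)$ and $h\le1$ on $X$, converging to $1$ uniformly on compact sets.

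Fix one such $\xi$, a function $f\in C_c(G)$, and a closed invariant set $F=X\setminus U$. Choose $\psi\in C_c(G)$ with $0\le\psi\le1$ and $\psi=1$ on $\operatorname{supp}\xi$. Letting $\psi$ act by multiplication, put
$$k_y=\psi\,\pi_y(f)\,\psi,\qquad g(y)=\|k_y\|.$$
Each $k_y$ is Hilbert–Schmidt, so $g(y)=\inf_n\big(\operatorname{Tr}(k_y^*k_y)^n\big)^{1/2n}$. Each trace is the integral over $(G_y)^{2n}$ of a fixed compactly supported continuous function on the fibre product, so it is continuous in $y$. Therefore $g$ is upper semicontinuous. Also $g\le\|f\|_F$ on $F$.

Given $\varepsilon>0$, choose $\theta\in C_c(X)$ with $0\le\theta\le1$, equal to $1$ on $F\cap s(\operatorname{supp}\xi)$, and supported in the open set $\{g<\|f\|_F+\varepsilon\}$. Put $\xi'=(\theta\circ s)\xi$ and $h'=\xi'*\xi'^*$. For $\zeta\in C_c(G_x)$ and $\eta\in G_x$, write $\zeta_\eta(\gamma)=\overline{\xi(\gamma\eta^{-1})}\zeta(\gamma)$. With $h'f$ denoting the pointwise product, Fubini's theorem gives
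$$\langle\pi_x(h'f)\zeta,\zeta'\rangle=\int\theta(r(\eta))^2\langle\pi_x(f)\zeta_\eta,\zeta'_\eta\rangle\,d\lambda_x(\eta),\qquad\int\|\zeta_\eta\|^2\,d\lambda_x(\eta)\le\|\zeta\|^2.$$
Right translation by $\eta^{-1}$ carries $\zeta_\eta$ and $\zeta'_\eta$ to vectors in $L^2(G_{r(\eta)})$ supported in $\operatorname{supp}\xi$. Hence
$$|\langle\pi_x(f)\zeta_\eta,\zeta'_\eta\rangle|\le g(r(\eta))\,\|\zeta_\eta\|\,\|\zeta'_\eta\|.$$
By Cauchy–Schwarz, $\|h'f\|_r\le\|f\|_F+\varepsilon$.

The function $hf-h'f$ vanishes on $G_F$. It is therefore a uniform limit of functions in $C_c(G_U)$ supported in $\operatorname{supp}f$, and so lies in $J_U$. Thus $\|hf+J_U\|\le\|f\|_F$. Along the net we have $hf\to f$ in $A$, so $\|f+J_U\|\le\|f\|_F$. This inequality extends to all of $A$ and gives $I_F=J_U$.

### Part 2

This is Proposition 5.

### Part 3

Assume that $G$ satisfies (D). By part 2, it suffices to show that $G\times[0,1]$ does too. Let $f\in C_c(G\times[0,1])$. The map $t\mapsto f_t=f(\cdot,t)\in A$ is norm continuous, and $\pi_{(x,t)}(f)=\pi_x(f_t)$.

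Let $(Z_i)$ be a downward directed family of closed invariant sets with intersection $Z$, and let $0\le c<\inf_i\|f\|_{Z_i}$. Choose $(x_i,t_i)\in Z_i$ with $\|\pi_{x_i}(f_{t_i})\|>c$, and let $t$ be a cluster point of the net $(t_i)$. For each closed neighbourhood $S$ of $t$, put
$$F_{i,S}=\operatorname{pr}_X\big(Z_i\cap(X\times S)\big).$$
These sets are invariant, and they are closed because $S$ is compact. They form a downward directed family with intersection $\{x:(x,t)\in Z\}$. Each of them contains points $x_j$ with $t_j$ arbitrarily close to $t$, so $\|f_t\|_{F_{i,S}}\ge c$. Condition (D) for $G$ now gives $\|f\|_Z\ge c$, as required.

Conversely, suppose that (D) fails for some $f\in C_c(G)$ and some directed family with intersection $F$. Since $X\setminus F$ is Lindelöf, the family contains a decreasing sequence $(F_n)_{n\ge1}$ with intersection $F$. The numbers $c_n=\|f\|_{F_n}$ decrease to a limit $c>\|f\|_F$. The set
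$$Z=(F\times\{0\})\cup\bigcup_n(F_n\times\{1/n\})$$
is closed and invariant. Choose $h\in C[0,1]$ with $h(1/n)=(1-1/n)/c_n$ and $h(0)=1/c$. Then $f\otimes h$ has norm $1-1/n$ over $F_n\times\{1/n\}$, and norm less than $1$ over $F\times\{0\}$. Its norm over $Z$ is $1$ and is not attained. So the regular representations over $Z$ are neither strictly norming nor exhausting.

### Part 4

Let $F=X\setminus U$. If $G$ is inner exact, then $A/J_U=C_r^*(G_F)$, and parts 1 and 2 apply. If instead $I_F\ne J_U$ for some $F$, choose $b\in I_F$ with $\|b+J_U\|=1$. Then $1-b^*b$ is not invertible modulo $J_U$, but its image under $\pi_x$ is the identity for every $x\in F$.

### Part 5

One direction follows from parts 1 and 2. For the other, suppose that $\{\pi_x\}$ is exhausting. Let $F=X\setminus U$ be closed and invariant, and let $P\supset J_U$ be primitive. Choose $y$ with $\ker\pi_y\subset P$, and let $E$ be the orbit closure of $y$. Then $J_{X\setminus E}\subset P$.

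If $y\notin F$, minimality of $E$ gives $E\cap F=\emptyset$. A partition of unity then gives $C_c(G)\subset J_U+J_{X\setminus E}\subset P$, which is impossible. So $y\in F$, and hence $I_F\subset P$. Intersecting over all such $P$ yields $I_F=J_U$. ∎

**Example 6.** Let $\mathbb Z$ act by the diagonal shift on $X=(\{0,1\}^{\mathbb Z})^I$, where $|I|>2^{\aleph_0}$. The regular representations of $C(X)\rtimes\mathbb Z$ are strictly norming by Theorem 1. They are not exhausting.

Indeed, the uniform product measure $\mu$ is mixing and has full support. So the natural representation on $L^2(X,\mu)$ is irreducible and is faithful on $C(X)$. On the other hand, every $x\in X$ has two equal coordinates $x_i=x_j$ with $i\neq j$. Its orbit is therefore not dense, and $\ker\pi_x\cap C(X)\ne0$.

## 4. Proof of Theorem 2

The open subsets of $\operatorname{Prim}A$ are the sets $V(J)=\{Q:J\not\subset Q\}$, where $J$ is an ideal. We use three standard facts [Di, §§3.3–3.4]:

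- the function $Q\mapsto\|a+Q\|$ is lower semicontinuous;
- $\|a+J\|=\max_{Q\supset J}\|a+Q\|$ for every proper ideal $J$;
- closed subsets of $\operatorname{Prim}A$ are Baire spaces.

### Part 1

For $a\ne0$, the set $\{Q:\|a+Q\|=\|a\|\}$ is a nonempty $G_\delta$. If it contains some $Q\supset\ker\phi$, then $\|\phi(a)\|=\|a\|$. This proves sufficiency.

For necessity we use a short version of a construction in [NP, §4]. Let $P\in\bigcap_{n\ge1}V(J_n)$. Let $\pi$ be irreducible with kernel $P$, and fix a unit vector $\xi$ in its space. Each $\pi|_{J_n}$ is irreducible. Kadison's transitivity theorem and functional calculus give positive contractions $b_n\in J_n$ with $\pi(b_n)\xi=\xi$.

The element $b=\sum_n2^{-n}b_n$ has norm $1$, and $\|b+Q\|\le1-2^{-n}$ whenever $Q\notin V(J_n)$. If $\mathcal F$ is strictly norming, there are $\phi\in\mathcal F$ and a primitive $Q\supset\ker\phi$ with $\|b+Q\|=1$. This $Q$ lies in every $V(J_n)$.

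### Part 2

Suppose that $Q\subset P$ are primitive and that $Q$ has a countable base of open neighbourhoods. Their intersection is $\{Q':Q'\subset Q\}$, which is thus a nonempty $G_\delta$. By part 1, every strictly norming family has a member whose kernel lies in $Q$, and hence in $P$. This proves sufficiency.

Now suppose that every strictly norming family is exhausting.

*Claim.* For every primitive $P$ there are a primitive $P'\subset P$ and a countable family $\mathcal W$ of open neighbourhoods of $P'$ such that every neighbourhood of $P$ contains a member of $\mathcal W$.

To prove this, choose one irreducible representation for each primitive $Q\not\subset P$. This family is not exhausting, so it is not strictly norming. Hence there is $b$ of norm $1$ with $\|b+Q\|<1$ for all $Q\not\subset P$. Choose a primitive $P'$ with $\|b+P'\|=1$. Then $P'\subset P$. Let $\mathcal W$ consist of the sets
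$$W_n=\{Q:\|b+Q\|>1-1/n\}.$$
If $P\in V(J)$, then no primitive ideal containing $J$ is contained in $P$. So $\|b+J\|<1$, and $W_n\subset V(J)$ for large $n$. This proves the claim.

Starting from $P_0=P$, apply the claim repeatedly. We get primitive ideals $P_0\supset P_1\supset\cdots$ and countable families $\mathcal W_k$ of open neighbourhoods of $P_{k+1}$, such that every neighbourhood of $P_k$ contains a member of $\mathcal W_k$. Put
$$Q=\bigcap_kP_k,\qquad C=\overline{\{P_k:k\ge0\}}=\{Q'\in\operatorname{Prim}A:Q'\supset Q\}.$$
Each $W\in\mathcal W_k$ contains all $P_l$ with $l>k$, so $W\cap C$ is dense and open in $C$. By the Baire property, some $Q'\in C$ belongs to every member of $\bigcup_k\mathcal W_k$.

This $Q'$ lies in every neighbourhood of each $P_k$, which means that $Q'\subset P_k$ for all $k$. Thus $Q'=Q$, and $Q$ is primitive. Since $Q\in C$, every open neighbourhood of $Q$ contains some $P_k$, and hence contains a member of $\mathcal W_k$. So $\bigcup_k\mathcal W_k$ is a countable neighbourhood base at $Q\subset P$.

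### The $T_1$ hypothesis

Take $A=\ell^\infty(\mathbb N)+\mathcal K(\ell^2\mathbb N)$. The zero ideal is primitive, and it is an open point of $\operatorname{Prim}A$. By part 2, every strictly norming family is exhausting. But $\operatorname{Prim}A$ contains the subspace $\beta\mathbb N\setminus\mathbb N$, so it is not first countable. ∎

Combining Theorem 2 with the maximum principle gives a version with arbitrary coefficients.

**Corollary 7.** Let an exact locally compact group $\Lambda$ act on a C\*-algebra $B$. If $\mathcal F$ is a strictly norming family of nondegenerate representations of $B$, then $\{\operatorname{Ind}\phi:\phi\in\mathcal F\}$ is strictly norming for $B\rtimes_r\Lambda$.

*Proof.* Give $X=\operatorname{Prim}B$ the orbit relation. Put $\pi_P=\operatorname{Ind}\sigma_P$, where $\sigma_P$ is irreducible with kernel $P$. Induction preserves weak containment and direct sums, and translates of $\sigma_P$ induce equivalent representations. So each $N_a$ is lower semicontinuous and invariant.

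If $F$ is the hull of an invariant ideal $J$, then $I_F$ is the kernel of $B\rtimes_r\Lambda\to(B/J)\rtimes_r\Lambda$. By exactness, $I_F=J\rtimes_r\Lambda$. The map $J\mapsto J\rtimes_r\Lambda$ preserves closures of directed unions, so (2.1) holds.

Let $a\neq0$. By Proposition 5(a) and Theorem 2(1), there are $\phi\in\mathcal F$ and $P\supset\ker\phi$ with $\|a\|=\|\pi_P(a)\|\le\|\operatorname{Ind}\phi(a)\|$. ∎

## 5. Proof of Theorem 3

### Background

A bounded operator $T$ on $\ell^2(Y)$ has *propagation* at most $R$ if $T(y,y')=0$ whenever $d(y,y')>R$. Band operators are those of finite propagation, and $C_u^*(Y)$ is their norm closure.

Let $\omega\in\partial Y=\beta Y\setminus Y$. The limit space $Y_\omega$ is the set of maps $t:Y\to Y$ with $\sup_yd(t(y),y)<\infty$, modulo equality for $\omega$-almost all $y$. Its metric, and the limit operator $T_\omega$ on $\ell^2(Y_\omega)$, are given by
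$$d(t,t')=\lim_{y\to\omega}d(t(y),t'(y)),\qquad T_\omega(t,t')=\lim_{y\to\omega}T(t(y),t'(y)).$$
Nonempty finite subsets of $Y_\omega$ are recurrent, since evaluation at $\omega$-almost any $y$ embeds them isometrically.

We use the standard groupoid description ([STY], [SW, Appendix C]). The coarse groupoid is $G(Y)=\bigcup_RK_R$, where $K_R$ is the closure of $\{d\le R\}$ in $\beta(Y\times Y)$. It is étale with unit space $\beta Y$. Each $K_R$ is a finite disjoint union of compact open bisections. The algebra $C_c(G(Y))$ consists of the band operators, and $C_r^*(G(Y))=C_u^*(Y)$. The source fibre at $\omega$ is $Y_\omega$, with $d(\gamma,\gamma')\le R$ exactly when $\gamma\gamma'^{-1}\in K_R$. Finally, $\pi_\omega(T)=T_\omega$.

We also use Sako's theorem [Sa, Proposition 3.1 and Theorem 4.1]. A bounded geometry space $Z$ has property A if and only if the following holds.

> **(L)** For all $R>0$ and $0<c<1$ there is $S$ such that every operator $T$ on $\ell^2(Z)$ of propagation at most $R$ admits a unit vector $\xi$ with $\operatorname{diam}\operatorname{supp}\xi\le S$ and $\|T\xi\|\ge c\|T\|$.

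For fixed $R$, operators of propagation at most $R$ on $Y_\infty$ are block diagonal. One block is a fixed finite union of pieces, and the others are single pieces. Conversely, an operator on one piece extends by zero. Hence (a) is equivalent to:

> **(U)** All recurrent spaces satisfy (L), with $S$ depending only on $R$ and $c$.

### (a) ⇒ (b)

We verify (D) for the restriction of $G(Y)$ to $\partial Y$. Let $T$ have propagation at most $R$, let $0<c<1$, and take $S$ from (U).

Let $g(\omega)$ be the norm of the restriction of $T_\omega$ to $\ell^2(K_S\cap Y_\omega)$. Then $g(\omega)^2$ is the norm of the finite matrix
$$\big((T^*T)(\gamma\gamma'^{-1})\big)_{\gamma,\gamma'\in K_S\cap Y_\omega}.$$
Decomposing $K_S$ into compact open bisections shows that $g$ is continuous.

Given $\omega$, choose a nonempty finite subset of $Y_\omega$ on which the compression of $T_\omega$ has norm at least $c\|T_\omega\|$. By (U), there is a unit vector $\xi$ with support of diameter at most $S$ and $\|T_\omega\xi\|\ge c^2\|T_\omega\|$. Pick $\gamma\in\operatorname{supp}\xi$. Right translation by $\gamma^{-1}$ moves the support of $\xi$ into $K_S$, so $g(r(\gamma))\ge c^2\|T_\omega\|$. Therefore, for every nonempty closed invariant $F\subset\partial Y$,
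$$c^2\|T\|_F\le\max_Fg\le\|T\|_F.$$
For a downward directed family of such sets, compactness gives $\max_{\bigcap F_i}g=\inf_i\max_{F_i}g$. Thus $\|T\|_{\bigcap F_i}\ge c^2\inf_i\|T\|_{F_i}$. Letting $c\to1$ proves (D), and Theorem 1(2) gives (b).

### (b) ⇒ (c) ⇒ (d)

By (b), the representations $\pi_\omega$ are invertibility sufficient for $C_u^*(Y)/I_{\partial Y}$. The norm of the inverse of $T$ in this quotient bounds all the $\|T_\omega^{-1}\|$. This gives (c), and (d) is a special case.

### (d) ⇒ (a)

Suppose that (U) fails for some $R$ and $c<1$. For each $k\ge1$ there are then a recurrent space $\Phi_k$ and an operator $T_k$ on $\ell^2(\Phi_k)$, of norm $1$ and propagation at most $R$, such that
$$\|T_k\xi\|\le c\|\xi\|\quad\text{whenever }\operatorname{diam}\operatorname{supp}\xi\le k.$$
Roe and Willett [RW] use blocks of this kind to construct ghost operators. We rescale the blocks and repeat each one infinitely often.

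Let $m\mapsto k(m)$ take every positive integer value infinitely often. By recurrence, we can choose isometric copies $D_m\subset Y$ of $\Phi_{k(m)}$ with $d(D_m,D_l)\ge m$ for $l<m$. Define the band operator
$$T=\bigoplus_m\Big(1-\frac1{k(m)}\Big)T_{k(m)}$$
on $D=\bigcup_mD_m$, and extend it by zero.

*Every $T_\omega$ has norm less than $1$.* If no $t\in Y_\omega$ satisfies $t(y)\in D$ for $\omega$-almost all $y$, then $T_\omega=0$. Otherwise fix such a $t_0$, and write $t_0(y)\in D_{m(y)}$. Since $\omega$ is free, $\lim_\omega m(y)=\infty$. Put
$$\kappa=\lim_\omega k(m(y))\in\mathbb N\cup\{\infty\}.$$
Let $\xi,\eta\in\ell^2(Y_\omega)$ be finitely supported unit vectors. Put $\xi_y=\sum_t\xi(t)\delta_{t(y)}$, and define $\eta_y$ likewise. For $\omega$-almost all $y$, these are unit vectors supported in a ball of fixed radius about $t_0(y)$, and this ball meets no block other than $D_{m(y)}$. Moreover
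$$\langle T_\omega\xi,\eta\rangle=\lim_\omega\langle T\xi_y,\eta_y\rangle.$$
Hence $\|T_\omega\|\le1-1/\kappa$ if $\kappa<\infty$, and $\|T_\omega\|\le c$ if $\kappa=\infty$.

*The supremum of these norms is $1$.* Fix $k$ and $p\in\Phi_k$. For each $m$ with $k(m)=k$, let $\iota_m:\Phi_k\to D_m$ be the chosen isometry. Take a free ultrafilter $\omega$ containing the set of all these points $\iota_m(p)$. For $q\in\Phi_k$, let $t_q$ send each $\iota_m(p)$ to $\iota_m(q)$ and fix all other points. The compression of $T_\omega$ to $\{t_q:q\in\Phi_k\}$ is $(1-1/k)T_k$.

Thus all limit operators of the band operator $1-T^*T$ are invertible. Their inverses have norms $(1-\|T_\omega\|^2)^{-1}$, which are unbounded. So (d) fails. ∎

**Corollary 8.** A countable group $\Lambda$ is exact if and only if, for every action on a compact metrizable space $Z$, the regular representations of $C(Z)\rtimes_r\Lambda$ are exhausting.

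*Proof.* If $\Lambda$ is exact, its transformation groupoids are inner exact [KW], and Theorem 1 applies.

Suppose that $\Lambda$ is not exact. Give $Y=\Lambda$ a proper, right-invariant, integer-valued metric. Then $Y$ fails property A [Oz], and so fails (L). All its nonempty finite subsets are recurrent. Since (U) would imply (L) for $Y$ by compression to finite subsets, (U) fails.

The proof above gives a band operator $T$ for which $\sup_\omega\|T_\omega\|$ is not attained. Here $G(Y)=\Lambda\ltimes\beta\Lambda$, so the restriction of $T$ to the boundary is a finite sum $\sum_g f_gu_g$ with $f_g\in C(\partial\Lambda)$. The translates of the $f_g$ generate a separable unital subalgebra $C(Z)$. Let $p:\partial\Lambda\to Z$ be the associated equivariant surjection. The same sum defines $a\in C(Z)\rtimes_r\Lambda$, and $\pi_{p(\omega)}(a)=T_\omega$. So the norm of $a$ is not attained. ∎

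**Example 9.** Let $Y$ be a coarse disjoint union of a sequence of expander graphs of bounded degree whose girths tend to infinity. All recurrent spaces embed isometrically in one regular tree. That tree has property A, so (U) holds, although $Y$ does not have property A.

Every proper closed invariant subset of $\beta Y$ lies in $\partial Y$. The proof of (a) ⇒ (b) therefore shows that $G(Y)$ satisfies (D). But $G(Y)$ is not inner exact: the projection onto the functions that are constant on each graph lies in $I_{\partial Y}$ and is not compact [HLS].

## 6. Proof of Theorem 4

We let compact groups degenerate to a non-amenable group. This mechanism comes from [HLS], and it underlies Voiculescu's example in [NP], which is not a Lie groupoid. The smooth structure is a deformation to the normal cone along an immersion, as in [HS]. We give the construction explicitly.

### A smooth family of groups

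Let $K=SU(2)$, and give its Lie algebra $\mathfrak k$ an Ad-invariant Euclidean norm. Let $\Gamma\subset K$ be a free subgroup on two generators $a,b$, with the discrete topology. Over the circle $S^1=\mathbb R\cup\{\infty\}$, define $H=\bigsqcup_tH_t$ by
$$H_t=K\quad(t\ne0),\qquad H_0=\mathfrak k\rtimes_{\operatorname{Ad}}\Gamma.$$
Choose $\varepsilon>0$ such that $\exp$ is an open embedding on the open $\varepsilon$-ball, and put $\Omega=\{(v,t)\in\mathfrak k\times\mathbb R:|tv|<\varepsilon\}$. For $\gamma\in\Gamma$, define $\varphi_\gamma:\Omega\to H$ by
$$\varphi_\gamma(v,t)=\exp(tv)\gamma\in H_t\quad(t\ne0),\qquad\varphi_\gamma(v,0)=(v,\gamma)\in H_0.$$
These charts overlap only where $t\ne0$, and there they are open embeddings into $K\times(S^1\setminus\{0\})$. Together with that manifold, they make $H$ a second countable smooth manifold that submerses onto $S^1$.

The manifold $H$ is Hausdorff. To see this, consider the map $H\to K\times S^1$ that is the identity for $t\ne0$ and sends $(v,\gamma)\in H_0$ to $(\gamma,0)$. It is continuous, and two distinct points with the same image lie in a common chart.

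Near $t=0$, the group operations are
$$\varphi_\gamma(v,t)\varphi_\delta(w,t)=\varphi_{\gamma\delta}\big(m(v,\operatorname{Ad}_\gamma w,t),t\big),\qquad\varphi_\gamma(v,t)^{-1}=\varphi_{\gamma^{-1}}(-\operatorname{Ad}_{\gamma^{-1}}v,t),$$
where $m(v,w,t)=t^{-1}\log(\exp(tv)\exp(tw))$. The function $m$ extends smoothly across $t=0$ with value $v+w$. So $H$ is a Lie groupoid over $S^1$.

Each $\gamma\in\Gamma$ defines a smooth section of $H$, equal to $\gamma$ for $t\ne0$ and to $(0,\gamma)$ at $t=0$. We use these sections to view $\Gamma$ as a subgroup of every $H_t$.

Normalize Haar measure $dk$ on $K$ so that it equals $j(v)\,dv$ in exponential coordinates, with $j(0)=1$. For $t\ne0$ put $\mu_t=w(t)\,dk$, where $w$ is smooth and positive on $S^1\setminus\{0\}$ and $w(t)=|t|^{-3}$ for $|t|\le1$. Let $\mu_0$ be Lebesgue measure times counting measure. In every chart $\varphi_\gamma$ we have $\mu_t=j(tv)\,dv$ for $|t|\le1$. Thus $(\mu_t)$ is a smooth Haar system of bi-invariant measures.

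### A function whose norm is not attained

Choose $\rho\in C_c^\infty(\mathfrak k)$ with $\rho\ge0$ and $\int\rho=1$. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$ and $0\le\chi(t)<1$ for $t\ne0$, and with $\operatorname{supp}\rho\times\operatorname{supp}\chi\subset\Omega$. Let $u_\gamma\in C_c^\infty(H)$ equal $\chi(t)\rho(v)/j(tv)$ in the chart $\varphi_\gamma$, and $0$ outside it. Put
$$u=\tfrac14(u_a+u_{a^{-1}}+u_b+u_{b^{-1}}),$$
and let $L_t$ be convolution by $u|_{H_t}$ on $L^2(H_t,\mu_t)$.

For $t\ne0$, the function $u|_{H_t}$ is nonnegative with integral $\chi(t)$, and $H_t$ is compact. Hence $\|L_t\|=\chi(t)$.

For $t=0$, let $\lambda$ be the left regular representation of $H_0$. Then
$$L_0=\Big(\int\rho(v)\lambda(v,e)\,dv\Big)\cdot\frac14\sum_{\gamma\in\{a^{\pm1},b^{\pm1}\}}\lambda(0,\gamma).$$
The first factor is a contraction. Since $\Gamma$ is discrete in $H_0$, the restriction $\lambda|_\Gamma$ is a multiple of the regular representation of $\Gamma$. By Kesten's theorem [Ke], the second factor has norm $\sqrt3/2$. Consequently
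$$\|L_t\|<1\ \text{ for all }t,\qquad\sup_t\|L_t\|=1.\tag{6.1}$$

### Making the source fibres connected

Let $\Sigma$ be a closed orientable Riemannian surface of genus two. Its fundamental group surjects onto $\Gamma$, so there is a connected regular covering $\widetilde\Sigma\to\Sigma$ with deck group $\Gamma$. The group $\Gamma\times\Gamma$ acts freely and properly on $\widetilde\Sigma\times H\times\widetilde\Sigma$ by
$$(\gamma,\delta)(p,h,q)=(\gamma p,\gamma h\delta^{-1},\delta q).$$
The quotient $G$ is a Hausdorff, second countable Lie groupoid over $\Sigma\times S^1$, with product $[p,h,q][q,h',q']=[p,hh',q']$. Its orbits are the sets $\Sigma\times\{t\}$.

A source fibre at level $t$ is $(\widetilde\Sigma\times H_t)/\Gamma$. For $t\ne0$ it is connected because $\widetilde\Sigma$ and $K$ are. For $t=0$ it is diffeomorphic to $\widetilde\Sigma\times\mathfrak k$, so it is again connected. The measures $\mathrm{vol}\times\mu_t$ induce a smooth Haar system on $G$.

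Choose an open disc $O\subset\widetilde\Sigma$ disjoint from its nontrivial translates, and a real function $\tau\in C_c^\infty(O)$ of $L^2$-norm $1$. The reduction of $G$ to the image of $O\times S^1$ is the open subgroupoid $O\times H\times O$. On it, define
$$f[p,h,q]=\tau(p)\,u(h)\,\tau(q),$$
and extend $f$ by zero.

For $q\in O$, the operator $\pi_{(q,t)}(f)$ acts on the summand $L^2(O)\otimes L^2(H_t)$ as $P_\tau\otimes L_t$, where $P_\tau$ is the projection onto $\mathbb C\tau$. It vanishes on the orthogonal complement. Norms are constant on orbits, so $\|\pi_{(z,t)}(f)\|=\|L_t\|$ for every $z\in\Sigma$. By (6.1), $\|f\|_r=1$, and no regular representation attains this norm. ∎
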